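\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem*{Main}{Main Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{rmk}{Remark}
\newtheorem{Ex}{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\rk}{\operatorname{R}}
\newcommand{\brk}{\operatorname{\underline{R}}}
\newcommand{\crk}{\operatorname{cR}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}
\title{Apolar Length and Border Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ranestad and Schreyer proved that the rank of a form is at least the
length of its apolar algebra divided by the degree in which its apolar
ideal is generated. We show that the proposed extensions of this bound
to border rank and to partially symmetric tensors are both false. For
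border rank the bound holds in degree $d$ exactly when $d\le 3$, and the
largest factor by which it fails is asymptotic to $d/2$. For partially
symmetric tensors it fails with any number of factors greater than one.
\end{abstract}

\maketitle

\section*{Introduction}

Few lower bounds for the Waring rank of a polynomial go beyond the ranks
of its matrices of partial derivatives. One of the most useful is due to
Ranestad and Schreyer \cite{RS}, and it combines the derivatives of all
orders. Teitler \cite[Theorem 5.13]{Teitler} stated a version for
partially symmetric tensors. Christandl, Gesmundo and Oneto \cite{CGO}
showed that this version, applied to tensor powers, would carry the bound
over to border rank. They also reported a gap in its proof, and noted
that they had no counterexample. Both extensions were thus left open. We
disprove them here, and measure how far they are from being true.

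Let $V_1,\dots,V_q$ be finite dimensional complex vector spaces. We call
them {\bf blocks}, and regard their elements as linear forms in disjoint
sets of variables.

\begin{Def}
A {\bf form of multidegree} $d=(d_1,\dots,d_q)$, where all $d_b\ge1$, is
an element of $S^{d_1}V_1\otimes\dots\otimes S^{d_q}V_q$. It is
{\bf simple} if it equals $\ell_1^{d_1}\cdots\ell_q^{d_q}$ with
$\ell_b\in V_b$. The {\bf rank} $\rk(F)$ is the least number of simple
forms with sum $F$. The {\bf border rank} $\brk(F)$ is the least $r$ such
that $F$ is a limit of forms of rank at most $r$. The {\bf cactus rank}
$\crk(F)$ is the least length of a finite subscheme of the projective
variety of simple forms whose linear span contains $F$.
\end{Def}

Both $\brk(F)$ and $\crk(F)$ are at most $\rk(F)$. When $q=1$ we speak of
{\bf ordinary} forms, and the rank is the Waring rank.

\begin{Def}
Let $S$ be the multigraded ring of differential operators with constant
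coefficients. The {\bf apolar ideal} $F^\perp\subset S$ of a nonzero form
$F$ is its annihilator. The {\bf apolar algebra} is $A_F=S/F^\perp$; as a
vector space it is the span of all derivatives of $F$, including $F$.
\end{Def}

\begin{notation}
Multidegrees are compared coordinate by coordinate. We let
$\delta=(\delta_1,\dots,\delta_q)$ denote any multidegree such that
$F^\perp$ has multihomogeneous generators of multidegree at most
$\delta$. If $F^\perp$ is generated by quadrics, we may take
$\delta=(2,\dots,2)$. Finally we put
\[ \rho(d)=\sup \frac{\dim A_F}{\brk(F)}, \]
where $F$ runs over the ordinary forms of degree $d$, in any number of
variables, whose apolar ideals are generated by quadrics.
\end{notation}

For ordinary forms, \cite[Proposition 1]{RS} says that
$\crk(F)\ge \dim A_F/\delta$. The two extensions in question are
\begin{equation}\label{E:border}
 \brk(F)\ \ge\ \frac{\dim A_F}{\delta}\qquad(q=1)
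\end{equation}
and
\begin{equation}\label{E:multi}
 \rk(F)\ \ge\ \frac{\dim A_F}{\delta_1\cdots\delta_q}.
\end{equation}
The second is condition $(\star)$ of \cite{CGO}. The first would force
$\rho(d)\le2$. We prove the following.

\begin{Main}
\leavevmode
\begin{enumerate}
\item[1.] As $d\to\infty$,
\[ d-O(d^{2/3})\ \le\ \rho(d)\ \le\ d+1 . \]
\item[2.] Inequality \eqref{E:border} holds for all ordinary forms of
degree $d$ if and only if $d\le3$.
\item[3.] Inequality \eqref{E:multi} is false for every $q\ge2$. For each
$q\ge3$ it stays false when its right side is multiplied by any positive
constant.
\item[4.] Every nonzero form satisfies
\[ \crk(F)\ \ge\ \frac{\dim A_F}{\delta_1\,(d_2+1)\cdots(d_q+1)} . \]
For each $q\ge2$ and $\epsilon>0$, there are forms with
$\delta=(2,\dots,2)$ and with $d_2,\dots,d_q$ arbitrarily large for which
the left side is at most $2+\epsilon$ times the right side.
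\end{enumerate}
\end{Main}

\begin{rmk}\label{R:cat}
The dimension of each graded piece of $A_F$ is the rank of a matrix which
depends linearly on $F$ and has rank at most one on simple forms. It is
therefore at most $\brk(F)$. For ordinary forms this gives the classical
estimate $\dim A_F\le(d+1)\brk(F)$, which is the upper bound in part 1.
The lower bound says that this estimate is asymptotically optimal even
when $\delta$ is as small as it can be. In the same way, part 4 says that
for cactus rank one of the factors $d_b+1$ can be replaced by $\delta_b$,
but two of them cannot.
\end{rmk}

\begin{Ex}\label{Ex:low}
Let us check \eqref{E:border} for $d\le3$. Put $n=\dim (A_F)_1$, so that
$\brk(F)\ge n$. If $n=1$, then $F$ is a power of a linear form, and
$\dim A_F=d+1\le\delta$. Let $n\ge2$, and note that $\delta\ge2$. A
quadric has $\dim A_F=n+2\le 2n$, and a cubic has $\dim A_F=2n+2\le3n$.
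This leaves the cubics with $\delta=2$, for which we need $\brk(F)>n$.

By border apolarity \cite[Theorem 1.1]{BB}, if $\brk(F)\le r$ then
$F^\perp$ contains a homogeneous ideal $I$ with
$\dim(S/I)_j=\min(r,\dim S_j)$ for all $j$. For $r=n$ such an ideal agrees
with $F^\perp$ in degrees $1$ and $2$, and hence equals $F^\perp$. This is
absurd, since $(A_F)_4=0$.
\end{Ex}

\begin{Ex}
In the next degree, take
\[ F=\sum_{a,b,c=1}^{10}x_{abc}\,y_a\,y'_b\,y''_c . \]
Lemmas \ref{L:apolar} and \ref{L:single} below show that $F^\perp$ is
generated by quadrics, that $\dim A_F/2=1331$, and that
$\brk(F)\le1330$.
\end{Ex}

\begin{Ex}\label{Ex:seven}
Larger gaps come from products. With all indices running from $1$ to
$m\ge2$, consider the form of degree $7$
\[ F=\Bigl(\sum x'_{ab}\,z_a\,z'_b\Bigr)
     \Bigl(\sum x_{abc}\,y_a\,y'_b\,y''_c\Bigr). \]
Again $\delta=2$, and $\dim A_F/2=2(m+1)^5$. Corollary \ref{C:ranks} will
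give $\brk(F)\le(m+2)^5$. Thus \eqref{E:border} fails from $m=6$ on, where
these numbers are $33614$ and $32768$.

The Hilbert functions show why there is room for this. For large $m$,
almost all of the apolar algebra of the first factor lies in degrees $1$
and $2$, and almost all of the second lies in degrees $1$ and $3$. The
four sums $2,3,4,5$ are distinct, so no graded piece holds much more than
a quarter of $A_F$.
\end{Ex}

\begin{Ex}
The case of \eqref{E:multi} needed in \cite[Theorem 1.1]{CGO} is that of a
tensor power $F^{\otimes q}$ of an ordinary form. For the form of
Example \ref{Ex:seven} with $m=6$, it predicts a rank of at least
$33614^q$. Corollary \ref{C:ranks} gives
$\rk(F^{\otimes q})\le 14q\cdot32768^q$, which is exponentially smaller.
\end{Ex}

Forms with $\brk(F)<\crk(F)$ were found by Buczy\'nska and Buczy\'nski
\cite{BBwild}, and studied further by Huang, Micha{\l}ek and Ventura
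\cite{HMV}. Any counterexample to \eqref{E:border} must be of this kind.
We borrow from \cite{BBwild} the device of perturbing a linear relation
among powers. The factors in our examples are the forms attached to
Tur\'an complexes by Gondim and Zappal\`a \cite{GZ}, who used them to
construct Gorenstein algebras presented by quadrics without the weak
Lefschetz property. The passage from border rank to rank by interpolation
goes back to Bini \cite{Bini}, and was applied to tensor products in
\cite{CJZ}. What we add is a single decomposition for a product of many
such factors, which works when their degrees satisfy a condition on subset
sums.

We do not know the exact value of $\rho(d)$. For $q=2$ we prove only that
\eqref{E:multi} fails by a constant factor, although by part 4 its
analogue for cactus rank fails by an unbounded one. Our examples are not
monomials, and they have no bearing on the formula for the border rank of
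monomials discussed in \cite{CGO}.

\section*{Proof of the Theorem}

To bound the ranks of a product $F$ of $N$ factors, we construct a
polynomial $\Psi(t_1,\dots,t_N)$ whose coefficients are forms. All values
of $\Psi$ have small rank, and the coefficient of $t_1\cdots t_N$ is $F$.
A count of degrees shows that many other coefficients vanish, so that
$\one=(1,\dots,1)$ lies on the boundary of the Newton polytope of $\Psi$.
In the best case it is a vertex. Then $F$ is a limit of rescaled values of
$\Psi$, while each factor has doubled the length of the apolar algebra.

Throughout, $m\ge2$ is an integer and $[m]=\{1,\dots,m\}$.

\begin{Def}
For $k\ge1$, take variables $x_a$ for $a\in[m]^k$, and $y_{l,i}$ for
$l\in[k]$ and $i\in[m]$. Put
\[ T_k=\sum_{a\in[m]^k}x_a\,y_{1,a_1}\cdots y_{k,a_k}. \]
A {\bf Tur\'an product} is a product $F=T_{k_1}\cdots T_{k_N}$ of such
forms in disjoint sets of variables, with the variables distributed among
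$q$ nonempty blocks. We require that the $x$-variables of the $i$th factor
lie in a single block, and likewise its $y$-variables. Their multidegrees
are then standard basis vectors $\alpha_i$ and $\beta_i$ of $\Z^q$,
possibly equal, and $F$ has multidegree $d=\sum(\alpha_i+k_i\beta_i)$. The
{\bf step} and the {\bf weight} of the $i$th factor are
\[ s_i=k_i\beta_i-\alpha_i\in\Z^q,\qquad w_i=k_i-1 . \]
Thus $w_i$ is the sum of the coordinates of $s_i$. We write $K=\sum k_i$.
\end{Def}

That $T_k^\perp$ is generated by quadrics is due to Gondim and Zappal\`a
\cite{GZ}. We include a short argument, which also gives the length.

\begin{Lem}\label{L:apolar}
If $F$ is a Tur\'an product, then $F^\perp$ is generated by
multihomogeneous quadrics, and $\dim A_F=2^N(m+1)^K$.
\end{Lem}

\begin{proof}
First let $F=T_k$, and write $X_a$ and $Y_{l,i}$ for the partial
derivatives. The following quadrics annihilate $F$:
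\begin{gather*}
 X_aX_{a'},\qquad Y_{l,i}Y_{l,i'},\qquad X_aY_{l,i}\quad(i\ne a_l),\\
 X_aY_{l,a_l}-X_{a'}Y_{l,a'_l}\quad
 (a\text{ and }a'\text{ agree outside position }l).
\end{gather*}
Modulo the first three kinds, $S$ is spanned by the monomials
\[ \prod_{l\in J}Y_{l,a_l}\qquad\text{and}\qquad
   X_a\prod_{l\in J}Y_{l,a_l}\qquad(J\subset[k],\ a\in[m]^k). \]
The former depends only on $J$ and the entries of $a$ in $J$. Modulo the
binomials, the latter depends only on $J$ and the entries of $a$ outside
$J$, since those in $J$ can be changed one at a time. We obtain a spanning
set with $2(m+1)^k$ elements. Applied to $F$, these give
\[ \sum_{a'|_J=a|_J}x_{a'}\prod_{l\notin J}y_{l,a'_l}
   \qquad\text{and}\qquad \prod_{l\notin J}y_{l,a_l}. \]
These polynomials are nonzero and no two share a monomial. So the quadrics
generate $F^\perp$, and $\dim A_F=2(m+1)^k$.

For a product in disjoint variables, the space of derivatives is the
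tensor product of those of the factors. The ideal generated by the
$T_{k_i}^\perp$ is thus contained in $F^\perp$ and has the same colength.
\end{proof}

The next lemma is the heart of the proof.

\begin{Lem}\label{L:Newton}
Let $F$ be a Tur\'an product of multidegree $d$. There is a polynomial
$\Psi(t)=\sum_{e}\Psi_e\,t^e$ in $t_1,\dots,t_N$, whose coefficients are
forms of multidegree $d$, with the following properties.
\begin{enumerate}
\item[1.] $\rk(\Psi(t))\le(m+2)^K$ for all $t\in\C^N$. In fact $\Psi$ is a
sum of $(m+2)^K$ polynomials in $t$ whose values are simple forms.
\item[2.] $\Psi_{\one}=F$.
\item[3.] If $\Psi_e\ne0$, then $w\cdot(e-\one)\ge0$. If equality holds,
then $\sigma=e-\one$ lies in $\{-1,0,1\}^N$ and $\sum\sigma_is_i=0$.
\item[4.] If $\Psi_e\ne0$, then $\sum e_i\alpha_i\le d$.
\end{enumerate}
\end{Lem}

\begin{proof}
We start with one factor $T_k$, and drop the index $i$. For each
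$l\in[k]$ define $m+2$ linear forms
\[ p_{l,0}=0,\qquad p_{l,j}=y_{l,j}\quad(j\in[m]),\qquad
   p_{l,m+1}=y_{l,1}+\dots+y_{l,m}. \]
Put $\lambda_0=1-m$, $\lambda_1=\dots=\lambda_m=1$ and $\lambda_{m+1}=-1$.
These numbers are nonzero, and
\begin{equation}\label{E:relation}
 \sum_j\lambda_j=0,\qquad \sum_j\lambda_j\,p_{l,j}=0 .
\end{equation}
For $c\in[m]$, let $\mu_c(j)$ be $1$ if $j=c$, be $-1$ if $j=0$, and be
$0$ otherwise. For $J=(j_1,\dots,j_k)\in\{0,\dots,m+1\}^k$ set
\[ \lambda_J=\prod_l\lambda_{j_l},\qquad p_J=\sum_l p_{l,j_l},\qquad
   \xi_J=\frac1{\lambda_J}\sum_{a\in[m]^k}x_a\prod_l\mu_{a_l}(j_l). \]
Define formal power series $\Phi_e$ in the variables $x$ and $y$ by
\begin{equation}\label{E:series}
 \sum_J\lambda_J\exp(p_J+t\,\xi_J)=\sum_{e\ge0}\Phi_e\,t^e .
\end{equation}
Every term of $\Phi_e$ has degree exactly $e$ in the $x$-variables, and
\[ \Phi_0=\prod_{l}\Bigl(\sum_j\lambda_j\exp(p_{l,j})\Bigr),\qquad
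   \Phi_1=\sum_{a}x_a\prod_{l}\bigl(\exp(y_{l,a_l})-1\bigr). \]
By \eqref{E:relation}, each of the $k$ factors of $\Phi_0$ has order at
least two. So the terms of $\Phi_0$ have multidegree at least $2k\beta$.
The series $\Phi_1$ is $T_k$ plus terms of strictly larger multidegree.
For $e\ge2$, the terms of $\Phi_e$ have multidegree at least $e\alpha$.
Put $\sigma(e)=\min(e,2)-1$ and $(e-2)_+=\max(e-2,0)$. The three cases
together say that all terms of $\Phi_e$ have multidegree at least
\begin{equation}\label{E:order}
 (\alpha+k\beta)-\sigma(e)\,s+(e-2)_+\,\alpha .
\end{equation}

Now write down \eqref{E:series} for each factor of $F$, with its own
parameter $t_i$. Multiply the $N$ identities, and let $\Psi(t)$ be the part
of multidegree $d$. On the left is a linear combination of $(m+2)^K$
exponentials of linear forms. For $\ell_b\in V_b$, the part of
$\exp(\ell_1+\dots+\ell_q)$ of multidegree $d$ is the simple form
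$\prod\ell_b^{d_b}/d_b!$. This gives property 1. On the right, $\Psi_e$ is
the part of multidegree $d$ in $\prod_i\Phi^{(i)}_{e_i}$. Properties 2 and
4 follow at once.

Suppose $\Psi_e\ne0$. Adding up \eqref{E:order} over the factors and
comparing with $d$, we find
\begin{equation}\label{E:slack}
 \sum_i\sigma(e_i)\,s_i\ \ge\ \sum_i(e_i-2)_+\,\alpha_i\ \ge\ 0 .
\end{equation}
The coordinates of the vector on the left have sum $\sum\sigma(e_i)w_i$.
Since $w_i\ge0$ and $e_i-1\ge\sigma(e_i)$,
\[ w\cdot(e-\one)\ \ge\ \sum_i\sigma(e_i)\,w_i\ \ge\ 0 . \]
If $w\cdot(e-\one)=0$, the left side of \eqref{E:slack} is a nonnegative
vector with coordinate sum zero, so it vanishes. Then \eqref{E:slack}
gives $e_i\le2$, and hence $\sigma(e_i)=e_i-1$, for all $i$. This is
property 3.
\end{proof}

Elements $s_1,\dots,s_N$ of an abelian group have {\bf distinct subset
sums} if $\sum\sigma_is_i\ne0$ for every nonzero
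$\sigma\in\{-1,0,1\}^N$. The powers of two are the standard example.

\begin{Cor}\label{C:ranks}
Let $F$ be a Tur\'an product, and assume that $h=\sum w_i$ is positive.
\begin{enumerate}
\item[1.] Let $Q\ge1$ and $\gamma_1,\dots,\gamma_N$ be integers such that
the pairs $(s_i,\gamma_i)$ have distinct subset sums in
$\Z^q\times\Z/Q\Z$. Then
\[ \brk(F)\le Q\,(m+2)^K. \]
\item[2.] Suppose that the steps themselves have distinct subset sums. Let
$D$ be the sum of the $d_b$ over the blocks which contain $x$-variables.
Then
\[ \rk(F)\le D\cdot\max_i w_i\cdot(m+2)^K,\qquad
   \crk(F)\le(h+1)(m+2)^K . \]
\end{enumerate}
\end{Cor}

\begin{proof}
For the first statement, let $\epsilon\ne0$ and consider
\[ \frac{1}{Q\,\epsilon^{h}}\sum_{\zeta^Q=1}\zeta^{-\gamma\cdot\one}\,
   \Psi(\zeta^{\gamma_1}\epsilon^{w_1},\dots,\zeta^{\gamma_N}\epsilon^{w_N})
   =\sum_{Q\,\mid\,\gamma\cdot(e-\one)}\Psi_e\,\epsilon^{\,w\cdot(e-\one)}. \]
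The left side has rank at most $Q(m+2)^K$. By Lemma \ref{L:Newton}, no
negative power of $\epsilon$ occurs on the right. By the same lemma and
our hypothesis, the constant term is $\Psi_\one=F$. Let $\epsilon\to0$.

For the second, put
$\psi(\epsilon)=\Psi(\epsilon^{w_1},\dots,\epsilon^{w_N})$. As above,
$\epsilon^{-h}\psi(\epsilon)$ is a polynomial with constant term $F$. If
$\Psi_e\neq0$, then $\sum e_i\le D$ by property 4. So this polynomial has
degree less than $Q=D\max w_i$, and $F$ is the average of its values at the
$Q$th roots of unity. This bounds the rank.

Finally, $F$ is the coefficient of $\epsilon^h$ in $\psi$, and $\psi$ is a
sum of $(m+2)^K$ polynomials with simple values. Write a nonzero summand as
$\epsilon^cg(\epsilon)$ with $g(0)\ne0$. Then $g$ defines a morphism from
$\operatorname{Spec}\C[\epsilon]/(\epsilon^{h+1})$ to the projective
variety of simple forms. Its scheme-theoretic image has length at most
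$h+1$. A hyperplane containing the image contains the coefficients of
$1,\epsilon,\dots,\epsilon^h$ in $g$, and hence the coefficient of
$\epsilon^h$ in $\epsilon^cg$. So $F$ lies in the span of the union of these
images.
\end{proof}

For a single factor, the bound $(m+2)^k$ is too large to contradict
\eqref{E:border}. To reach the lowest degrees we use fewer points, and pay
separately for the error that this leaves.

\begin{Lem}\label{L:single}
For $k\ge2$ we have $\brk(T_k)\le m(m+1)^{k-1}+km\,2^{k-1}$, where $T_k$ is
regarded as an ordinary form.
\end{Lem}

\begin{proof}
Put $y_{l,0}=0$. For $\eta\ne0$ and $J\in[m]\times\{0,\dots,m\}^{k-1}$, let
\[ \ell_J=y_{1,j_1}+\eta\,(y_{2,j_2}+\dots+y_{k,j_k}). \]
For $a\in[m]^k$, the part of degree $k$ in
\[ \exp(y_{1,a_1})\prod_{l=2}^k\frac{\exp(\eta\,y_{l,a_l})-1}{\eta} \]
is a linear combination of the $\ell_J^k$, and tends to
$y_{1,a_1}\cdots y_{k,a_k}$ as $\eta\to0$. Hence $T_k$ is a limit of forms
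$F_\eta=\sum_J\xi_J\ell_J^k$, with $\xi_J$ linear in the $x$-variables. It
is enough to bound $\brk(F_\eta)$ for fixed $\eta$.

For each $l$, choose nonzero numbers $\nu_{l,j}$ with sum zero, indexed by
the possible values of $j_l$. Put $\nu_J=\prod_l\nu_{l,j_l}$ and
$G=\sum_J\nu_J\ell_J^{k+1}$. Then
\[ (k+1)F_\eta=\lim_{\epsilon\to0}\frac1\epsilon
   \Bigl(\sum_J\nu_J\bigl(\ell_J+\epsilon\,\xi_J/\nu_J\bigr)^{k+1}-G\Bigr), \]
so $\brk(F_\eta)\le m(m+1)^{k-1}+\brk(G)$.

Up to a scalar, $G$ is the part of degree $k+1$ in
\[ \prod_{l=1}^k\Bigl(\sum_j\nu_{l,j}\exp(\eta_l\,y_{l,j})\Bigr),
   \qquad \eta_1=1,\quad \eta_2=\dots=\eta_k=\eta . \]
None of the $k$ factors has a constant term, and the quadratic term of each
is a combination of $m$ squares. So $G$ is a sum of $km$ products
$z^2u_1\cdots u_{k-1}$ of linear forms. Such a product is the limit, as
$\theta\to0$, of the part of degree $k+1$ in
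$2\exp(z)\prod_i\bigl((\exp(\theta u_i)-1)/\theta\bigr)$. Its border rank
is therefore at most $2^{k-1}$.
\end{proof}

It remains to choose the steps. Whenever we apply Corollary \ref{C:ranks},
we fix the $k_i$ first and then let $m\to\infty$, so that
$(m+2)^K/(m+1)^K\to1$. By Lemma \ref{L:apolar}, all our examples have
$\delta=(2,\dots,2)$.

\medskip
\noindent{\it Part 1.} The upper bound is in Remark \ref{R:cat}. For $q=1$,
any positive integers $s_i$ occur as steps, with $k_i=s_i+1$, and the
degree is $d=\sum(s_i+2)$. Under the hypothesis of the first statement of
Corollary \ref{C:ranks}, we get
\[ \rho(d)\ge 2^N/Q . \]
The steps $1,2,\dots,2^{N-1}$ with $Q=1$ already give
$\rho(2^N+2N-1)\ge2^N$.

For an arbitrary large $d$, choose $M=2^n$ with $d^{2/3}\le M<2d^{2/3}$,
and write
\[ d-4n=(p+1)(M-1)+c,\qquad 0\le c<M-1 . \]
Then $1\le p=O(d^{1/3})$ and $pM\ge d-4n-2M$. Put $Q=\lceil M/p\rceil$, and
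take the following $N=2n$ pairs $(s_i,\gamma_i)$:
\[ (2^j,0)\ \ (0\le j<n),\qquad (2^jp,\,2^j)\ \ (0\le j<n-1),\qquad
   (2^{n-1}p+c,\,2^{n-1}). \]
The resulting form has degree $d$. A combination of these pairs with
coefficients in $\{-1,0,1\}$ has the form $(v+pu+\tau c,\,u)$. Here $v$ is
the contribution of the first $n$ pairs, so $|v|<M$, and $\tau$ is the
coefficient of the last pair. If $\tau\ne0$, then $u$ has the sign of
$\tau$. Suppose the combination vanishes in $\Z\times\Z/Q\Z$. If $u\ne0$,
then $|u|\ge Q$, and
\[ |v|=|pu+\tau c|\ge pQ\ge M, \]
which is impossible. So $u=0$, and the last $n$ coefficients vanish. Then
$v=0$, and the first $n$ vanish too. The subset sums are therefore
distinct, and
\[ \rho(d)\ \ge\ \frac{M^2}{Q}\ \ge\ \frac{pM}{1+p/M}\ \ge\ pM-p^2
   \ \ge\ d-O(d^{2/3}). \]

\medskip
\noindent{\it Part 2.} The case $d\le3$ is Example \ref{Ex:low}. For
$d\ge4$, take $T_k$ with $k=d-1$ and $m=10$. By Lemmas \ref{L:apolar} and
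\ref{L:single},
\[ \tfrac12\dim A_{T_k}-\brk(T_k)\ \ge\ 11^{k-1}-10k\cdot2^{k-1}. \]
For $k=3$ the right side is $121-120$. When $k$ increases by one, its first
term is multiplied by $11$ and its second by less than $3$. So it is
positive for all $k\ge3$.

\medskip
\noindent{\it Part 3.} Multiplying a form by a new variable, placed in a
new block, doubles $\dim A_F$, appends a $2$ to $\delta$, and does not
increase the rank. So we need only treat $q=3$ and $q=2$.

For $q=3$, let $n\ge2$, put all $x$-variables in the third block, and take
the $N=2n$ steps
\[ (2^j,0,-1),\qquad(0,2^j,-1)\qquad(0\le j<n). \]
They have distinct subset sums. Here $D=2n$ and $\max w_i<2^{n-1}$, so
$\rk(F)\le n2^n(m+2)^K$. The right side of \eqref{E:multi} is
$4^n(m+1)^K/8$. The quotient of the latter number by the former tends to
$2^n/(8n)$, which is unbounded in $n$.

For $q=2$ we need a denser set than the powers of two. Bohman
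\cite{Bohman} proved that for every sufficiently large $n$ there are
positive integers $\kappa_1,\dots,\kappa_n$ with distinct subset sums, all
smaller than $0.22002\cdot2^n$. Put all $x$-variables in the second block.
Take the factors $T_{\kappa_i}$ with their $y$-variables in the first
block, and the factors $T_{2^j+1}$ for $0\le j<n-2$ with their
$y$-variables in the second. The $N=2n-2$ steps are
\[ (\kappa_i,-1)\qquad\text{and}\qquad(0,2^j). \]
In a vanishing combination with coefficients in $\{-1,0,1\}$, the first
coordinate rules out steps of the first kind, and the second coordinate
then rules out the others. So the subset sums are distinct. We have
$\max w_i<0.23\cdot2^n$ and
\[ D=d_2=n+\sum_{j=0}^{n-3}(2^j+2)=2^{n-2}+3n-5 . \]
For large $n$, Corollary \ref{C:ranks} gives
\[ \rk(F)\le0.24\cdot2^N(m+2)^K . \]
The right side of \eqref{E:multi} is $0.25\cdot2^N(m+1)^K$, and this is
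greater once $m$ is large.

\medskip
\noindent{\it Part 4.} For the inequality we apply the argument of
\cite{RS} to the first block alone. Let $Z$ be a scheme of length
$r=\crk(F)$ whose span contains $F$, and let $I\subset S$ be the ideal of
all multihomogeneous polynomials vanishing on $Z$. Then $I_d$ annihilates
$F$. If $\theta\in I_e$ with $e\le d$, then $S_{d-e}\theta\subset I_d$, so
$\theta F=0$. Operators of any other multidegree annihilate $F$ trivially.
Thus $I\subset F^\perp$. Also $(S/I)_e$ embeds in
$H^0(Z,{\mathcal O}_Z(e))$, which has dimension $r$.

Let $S'\subset S$ be the ring of operators in the first block. The ideal
$F^\perp\cap S'$ is generated in degrees at most $\delta_1$, and contains
everything of degree $d_1+1$. Hence its elements of degree $\delta_1$ have
no common zero in projective space, and one of them, say $g$, vanishes at
no point of $Z$. Multiplication by $g$ is injective on $S/I$. Fix
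$e_2,\dots,e_q$, and let $E_j=(S/I)_{(j,e_2,\dots,e_q)}$ and
$E=\bigoplus_jE_j$. For all large $n$,
\[ \sum_{j\le n}\dim(E/gE)_j=\sum_{j=n-\delta_1+1}^{n}\dim E_j
   \le\delta_1r . \]
The corresponding part of $A_F$ is a quotient of $E/gE$, and it is zero
unless $0\le e_b\le d_b$ for all $b\ge2$. Summing over $e_2,\dots,e_q$
gives the inequality.

For the examples, choose positive integers $n_1,\dots,n_q$. Place in the
$b$th block all the variables of $n_b$ factors $T_{2^j+1}$, where
$0\le j<n_b$. The steps are the vectors $2^j$ times the $b$th basis vector,
so they have distinct subset sums. We have $d_b+1=2^{n_b}+2n_b$ and
$h+1\le\sum_b2^{n_b}$. By Corollary \ref{C:ranks}, the quotient of the left
side of the inequality by its right side is at most
\[ 2\cdot\frac{\sum_b2^{n_b}}{2^{n_1}}\cdot
   \prod_{b\ge2}\frac{2^{n_b}+2n_b}{2^{n_b}}\cdot
   \Bigl(\frac{m+2}{m+1}\Bigr)^K . \]
Take $n_2,\dots,n_q$ large, then $n_1$, and then $m$. The bound becomes as
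close to $2$ as we wish, and this completes the proof.

\end{document}
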